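\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\fp}{mod}
\DeclareMathOperator{\KG}{KG}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\La}{\Lambda}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Or}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\x}{\mathbf x}

\begin{document}

\title{No order has Krull--Gabriel dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
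\subjclass[2020]{16G30, 16G50, 16G60, 16G70}
\keywords{Orders, Cohen--Macaulay modules, infinite radical, Krull--Gabriel dimension, Brauer--Thrall conjectures}

\begin{abstract}
We prove that the stable category of maximal Cohen--Macaulay modules over an order never has Krull--Gabriel dimension one. This extends a theorem of Herzog and Krause from artin algebras to all orders over complete Cohen--Macaulay local rings, and settles the cases left open by Hiramatsu and Yoshino. When the residue field is algebraically closed, we also establish the second Brauer--Thrall property for the isolated singularities whose Krull--Gabriel dimension is defined, and for all two-dimensional isolated singularities.
\end{abstract}

\maketitle

One way to measure the complexity of a category of modules is to count how many times the objects of finite length must be factored out of its category of finitely presented functors before nothing remains. This count gives the Krull--Gabriel dimension. For an artin algebra, it is zero exactly in the representation-finite case, and it equals two for tame hereditary algebras \cite{G85}. Herzog \cite{He97} and Krause \cite{K98} discovered that the value one never occurs. Their proofs rest on Crawley-Boevey's theory of generic modules \cite{CB92}.

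Hiramatsu and Yoshino \cite{HY26} recently took up the same question for an order $\La$ over a complete Cohen--Macaulay local ring. Write $\KG\La$ for the Krull--Gabriel dimension of the category of finitely presented functors on its stable category of maximal Cohen--Macaulay modules. They showed that a Gorenstein order with $\KG\La\leq 1$ is an isolated singularity, and that $\KG\La\neq 1$ for an isolated singularity with uncountably many indecomposables. Two cases remained: non-Gorenstein orders which are not isolated singularities, and isolated singularities of countably infinite type. The latter include all the lattice-infinite $\mathbb Z_p$-orders in semisimple algebras. Over an uncountable algebraically closed residue field, the existence of an isolated singularity of countably infinite type is itself in question; see \cite{HL03} for the commutative origin of this problem.

Our main result is that $\KG\La\neq1$ for every order $\La$ (see (\ref{main})). There is no restriction on the dimension, the singular locus or the residue field. We then show that, over an uncountable algebraically closed residue field, an isolated singularity of countably infinite type cannot have any ordinal as its Krull--Gabriel dimension, and cannot be two-dimensional (see (\ref{BT})).

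The method comes from Smith's work on almost laura algebras \cite{Sm07}. There, a restriction on the infinite radical is turned into information on Auslander--Reiten components by unfolding morphisms into arbitrarily long paths of irreducible morphisms, a device going back to \cite[(2.1)]{Sk94}. We apply this idea to functors. If $\KG\La=1$, every functor is built from pieces whose infinite radical is a union of functors of finite length. The unfolding produces a part of the Auslander--Reiten quiver on which multiplicities grow linearly. It also shows that a piece which grows there is exhausted by two infinite paths, and this is a contradiction. We further use additive functions in the manner of Happel, Preiser and Ringel \cite{HPR80}. Radical and socle series of functors also play a central role in \cite{HY26}.

Section \ref{S1} sets up the notation and collects some facts on functors. Section \ref{S2} constructs the infinite paths and studies the orders whose multiplicities are periodic under the Auslander--Reiten translation. The main theorem is proved in Section \ref{S3}, and Section \ref{S4} deals with the second Brauer--Thrall property.

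\section{Preliminaries}\label{S1}

Throughout, $(R,\m,k)$ is a complete Cohen--Macaulay local ring of dimension $d\geq0$, with canonical module $\omega$ and Matlis duality $D$. We let $\La$ be an $R$-\textbf{order}, that is, an $R$-algebra which is finitely generated and maximal Cohen--Macaulay over $R$. We denote by $\C$ the Krull--Schmidt category of finitely generated $\La$-modules which are maximal Cohen--Macaulay over $R$, and by $\ind\C$ a set of representatives of its indecomposables. The order is of \textbf{finite type} if $\ind\C$ is finite. ``Injective'' means injective in the exact category $\C$, and ``almost all'' means all but finitely many.

Fix a system of parameters $\x$ of $R$. The \textbf{multiplicity} $e(V)$ of $V\in\C$ is the $R$-length of $V/\x V$. It is additive on short exact sequences in $\C$.

Functors on $\C$ are additive and, unless stated otherwise, contravariant. Every finitely generated $\La$-module $N$ has a right $\C$-approximation \cite{AB89}. Hence $\C$ has weak kernels, and the category $\fp\C$ of finitely presented functors is abelian and closed under finitely generated subfunctors. It contains $h_N=\Hom_\La(-,N)|_\C$. We write $\langle y\rangle$ for the subfunctor generated by an element $y\in F(V)$, and we put $\rad^\infty F=\bigcap_n\rad^nF$. The simple functor at $V\in\ind\C$ is $S_V=\Hom(-,V)/\rad(-,V)$. The \textbf{support} of $F$ consists of the $V\in\ind\C$ with $F(V)\neq0$.

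The finitely presented functors on the stable category $\underline\C$ form the Serre subcategory
$$\A=\{F\in\fp\C\mid F(\La)=0\}.$$
Put $\A_{-1}=0$, let $\A_{\alpha+1}$ consist of the objects having finite length in $\A/\A_\alpha$, and take unions at limit ordinals. Then $\KG\La$ is the least $\alpha\geq 0$ with $\A_\alpha=\A$. It is \textbf{undefined} if there is no such ordinal.

The order $\La$ is an \textbf{isolated singularity} if $\operatorname{gl.dim}\La_\p=\dim R_\p$ for all primes $\p\neq\m$ in its support. Equivalently, $\sHom(V,W)$ has finite length for all $V,W\in\C$. We use the following facts from \cite{A78,A86,AR87}; see also \cite{HY26,Y90}.
\begin{enumerate}
\item[(i)] For a non-projective $V\in\ind\C$, the functor $S_V$ is finitely presented if and only if an almost split sequence $0\to\tau V\to E_V\to V\to0$ exists in $\C$. This happens if and only if $\sHom(V,V)$ has finite length.
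\item[(ii)] If $\La$ is an isolated singularity, then every $V\in\ind\C$ has a minimal right and a minimal left almost split morphism. In particular, the Auslander--Reiten quiver is locally finite. Moreover, $\tau$ is an equivalence $\underline\C\to\overline\C$, and there are natural isomorphisms
$$\Ext^1(V,Z)\cong D\sHom(\tau^{-1}Z,V).$$
\end{enumerate}

In the rest of this section, $\La$ is an isolated singularity. Let $\F$ be the Serre subcategory of $\fp\C$ formed by the functors whose values have finite length, and write $|F|(V)$ for the $R$-length of $F(V)$. Filtrations and subquotients are understood to be taken in $\F$. An object of $\F$ has finite length exactly when its support is finite. The category $\F$ contains $\A$, all simple functors, and the functor
$$h=h_{D(\La/\x\La)},\qquad\text{for which } h(V)=D(V/\x V)\text{ and }|h|=e .$$
It also contains each $\Ext^1(-,Z)$ with $Z\in\C$, since $\C$ has enough injectives. By (ii), composition with $\tau$ is an exact equivalence from the functors in $\F$ which vanish on injectives onto $\A$.

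\begin{lemma}\label{filt}
Let $F\in\F$ and let $\Sigma\subseteq\ind\C$ be finite. Then $F$ has a finite filtration in which each factor is simple or vanishes on $\Sigma$.
\end{lemma}
\begin{proof}
If $V\in\Sigma$ and $0\neq y\in F(V)$, then $\langle y\rangle/\rad\langle y\rangle\cong S_V$. Apply induction on $\sum_{V\in\Sigma}|F|(V)$ to $\rad\langle y\rangle$ and to $F/\langle y\rangle$.
\end{proof}

\begin{lemma}\label{basic}
Let $F\in\F$.
\begin{enumerate}
\item[\rm(a)] $F$ has a finite filtration whose factors are subquotients of $h$.
\item[\rm(b)] There is a constant $c$ such that $|F|(V)\leq c\,e(V)$ and $e(\tau^{-1}V)\leq c\,e(V)$ for all $V\in\C$.
\item[\rm(c)] $F$ is exact on almost all almost split sequences.
\end{enumerate}
\end{lemma}
\begin{proof}
(a). Every simple functor is a subquotient of $h$, so by (\ref{filt}) we may assume that $F\in\A$. Then $F$ is presented by a surjection $Y\to X$, whose kernel $Z$ lies in $\C$. Hence
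$$F\subseteq\Ext^1(-,Z)\subseteq D\Hom(\tau^{-1}Z,-).$$
A surjection $\La^r\to\tau^{-1}Z$ exhibits the last functor as a quotient of $\Hom(-,D\La^r)$. A generator of $F$ lifts to a morphism $X\to D\La^r$, whose image $N$ has finite length. So $F$ is a subquotient of $h_N$. A composition series of $N$ filters $h_N$ by subfunctors of functors $h_S$ with $S$ simple, and each $h_S$ embeds in $h$.

(b). The first inequality follows from (a). For the second, use (\ref{filt}) to filter $h$ by functors $G_i\in\A$ and by simple functors at projectives. Then $e(\tau^{-1}V)=\sum_i|G_i\circ\tau^{-1}|(V)$, and the first inequality applies to each term.

(c). Choose an exact sequence $h_{X_2}\to h_{X_1}\to h_{X_0}\to F\to0$ with $X_i\in\C$. If an almost split sequence does not start in a summand of some $X_i$, then all three functors $h_{X_i}$ are exact on it. So is $F$, by dimension shifting.
\end{proof}

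\section{Infinite paths and periodic multiplicities}\label{S2}

In this section, $\La$ is an isolated singularity.

\subsection{Infinite paths of irreducible morphisms}

The following lemma takes the place of the Harada--Sai lemma. We state it for arbitrary inverse systems, since this generality is needed in Section \ref{S4}.

\begin{lemma}\label{limit}
Let $(V_i)$ be a cofiltered system in $\C$, and put $F^\infty=\varinjlim F(V_i)$ for $F\in\fp\C$. If $h^\infty$ is non-zero and has finite length, then $S^\infty\neq0$ for some simple functor $S$.
\end{lemma}
\begin{proof}
Since $R$ is complete, cofiltered limits are exact on finitely generated $R$-modules \cite{J72}. Let $L=\varprojlim V_i$, with projections $\pi_i$. The Koszul homology $H_n(\x;L)$ then vanishes for $n>0$, and $L/\x L\cong D(h^\infty)$ is non-zero of finite length. As a submodule of $\prod V_i$, the module $L$ is $\m$-adically separated. So it is finitely generated \cite[Theorem 8.4]{M86}, and therefore $0\neq L\in\C$.

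Let $j:L_0\to L$ be the inclusion of an indecomposable summand, and let $f:L_0\to E$ be left almost split. Suppose that no $\pi_ij$ is a section. Then each $\pi_ij$ lies in the image of $\Hom(E,V_i)\to\Hom(L_0,V_i)$. By exactness of the limit, $j$ factors through $f$, which is impossible since $f$ is not a section. Thus some $\pi_ij$ has a left inverse $r$. The composite of $r$ with any transition morphism $V_l\to V_i$ is a retraction, so $r$ defines a non-zero element of $S_{L_0}^\infty$.
\end{proof}

We deduce a form of the first Brauer--Thrall theorem; compare \cite{D87} and \cite[Chapter 6]{Y90}.

\begin{cor}\label{path}
If $\La$ is of infinite type, then there is a path of irreducible morphisms $\cdots\to V_2\to V_1\to V_0$ in $\ind\C$ on which $e$ is unbounded.
\end{cor}
\begin{proof}
The functor $h$ is finitely generated and has infinite support. So there are $V_0\in\ind\C$ and $y_0\in h(V_0)$ such that $\langle y_0\rangle$ has infinite support. The radical of $\langle y_0\rangle$ has colength one. It is generated by the composites of $y_0$ with the components of the minimal right almost split morphism ending in $V_0$. One of these composites, say $y_1\in h(V_1)$, again generates a functor with infinite support.

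Repeating this, we obtain a path with $h^\infty\neq0$. Simple functors vanish on radical morphisms, so $S^\infty=0$ for every simple $S$. By (\ref{limit}), $h^\infty$ has infinite length, and hence the numbers $e(V_n)=|h|(V_n)$ are unbounded.
\end{proof}

\subsection{Orders with periodic multiplicities}

We say that $\La$ has \textbf{periodic multiplicities} if there is $p\geq1$ such that $e(\tau^pV)=e(V)$ for almost all $V\in\ind\C$.

An \textbf{arm} is a sequence $O_0,O_1,\dots$ of distinct $\tau$-orbits, containing neither projectives nor injectives, with the following property: for $n\geq1$ and $V\in O_n$, we have $E_V\cong U\oplus W$ with $U\in O_{n-1}$ and $W\in O_{n+1}$.

Given an arm, choose a path of irreducible morphisms $X_0\to X_1\to\cdots$ with $X_n\in O_n$, and put $X(a,n)=\tau^{-a}X_n$ for $a\in\mathbb Z$. For $n\geq1$, the almost split sequences then read
\begin{equation}\label{mesh}
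0\to X(a,n)\to X(a,n+1)\oplus X(a+1,n-1)\to X(a+1,n)\to0 .
\end{equation}
The next proof adapts the argument of \cite{HPR80} so as to allow finitely many exceptional orbits.

\begin{prop}\label{arm}
If $\La$ is of infinite type and has periodic multiplicities, then there is an arm on which $e$ is unbounded.
\end{prop}
\begin{proof}
Call two orbits adjacent if an arrow joins them. Each orbit is adjacent to only finitely many orbits. Indeed, a joining arrow can be translated until it meets a fixed module of the given orbit, unless the other orbit contains a projective or an injective.

By (\ref{path}), $e$ is unbounded on some component $\Gamma$, while by hypothesis it is bounded on each orbit. Choose a finite set $\Or_0$ of orbits which includes an orbit of $\Gamma$ and covers all projectives, all injectives and all $V$ with $e(\tau^pV)\neq e(V)$. For $i=0,1$, let $\Or_{i+1}$ consist of $\Or_i$ and the orbits adjacent to it. Outside $\Or_0$, the function
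$$s(V)=\sum_{j=0}^{p-1}e(\tau^jV)$$
is positive and constant on orbits. For $V$ outside $\Or_1$ we have $E_{\tau^jV}\cong\tau^jE_V$, and so $s(E_V)=2s(V)$.

Let $V$ be outside $\Or_2$, and let $U$ be an indecomposable summand of $E_V$. Since $\tau V$ is a summand of $E_U$, we get $2s(U)\geq s(V)$. This has the following consequence.
\begin{enumerate}
\item[$(*)$] If $E_V\cong U'\oplus W$ and $s(W)>s(V)$, then $s(U')<s(V)$, and $U'$ is zero or indecomposable.
\end{enumerate}

For a large number $t$, take a shortest sequence of successively adjacent orbits $O_0,\dots,O_m$ leading from $\Or_2$ to an orbit outside $\Or_2$ with $s>t$. Then $O_1,\dots,O_m$ lie outside $\Or_2$, and $m$ tends to infinity with $t$. Also $s(O_{m-1})\leq t<s(O_m)$. By descending induction on $n=m-1,\dots,1$, property $(*)$ gives $s(O_{n-1})<s(O_n)$ and shows that, for $V\in O_n$, the module $E_V$ has exactly two indecomposable summands, one in $O_{n-1}$ and one in $O_{n+1}$.

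In particular, $O_0$ and $O_1$ determine the subsequent terms. There are finitely many choices for this pair, so one of them extends to an arm. Along it the integer $s$ increases strictly, and hence $e$ is unbounded.
\end{proof}

\section{Orders of Krull--Gabriel dimension at most one}\label{S3}

We begin with the reduction to isolated singularities, which is proved in \cite{HY26} for Gorenstein orders.

\begin{prop}\label{isolated}
Let $\La$ be any order. If $\KG\La\leq1$, then $\La$ is an isolated singularity.
\end{prop}
\begin{proof}
Otherwise, there is $V\in\ind\C$ such that $\sHom(V,V)$ has infinite length. By (i), $S_V$ is not finitely presented, so every functor in $\A_0$ vanishes at $V$. Let $F=\sHom(-,V)$. The functors $\m^nF/\m^{n+1}F$ belong to $\A$, and by Nakayama's lemma none of them vanishes at $V$. Thus $F$ has infinite length in $\A/\A_0$, a contradiction.
\end{proof}

Let $\La$ be an isolated singularity. We call $H\in\F$ \textbf{almost simple} if its support is infinite and, for each finitely generated subfunctor $H'$, one of $H'$ and $H/H'$ has finite length. The key step is that such a functor cannot grow along an arm.

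\begin{lemma}\label{key}
Let $\La$ be an isolated singularity and let $H\in\A$ be almost simple. If $|H|$ is bounded on each $\tau$-orbit, then it is bounded on each arm.
\end{lemma}
\begin{proof}
Assume that $|H|$ is unbounded on an arm, and put $f(a,n)=|H|(X(a,n))$. By (\ref{basic})(c), there is $n_0\geq1$ such that $H$ is exact on all the sequences \eqref{mesh} with $n\geq n_0$. Since $f(-,n_0)$ is bounded, there are integers $a,b$ and $n,m\geq n_0$ with
$$f(a,n+1)>f(a,n)\qquad\text{and}\qquad f(b,m+1)>f(b+1,m).$$
Each of these inequalities gives an infinite path.

For the first, put $Y_i=X(a-i,n+1+i)$ and $U_i=X(a-i,n+i)$. Choose an irreducible morphism $u_0:U_0\to Y_0$ and a non-zero $y_0\in H(Y_0)$ killed by $H(u_0)$. Suppose that we have an irreducible $u_i:U_i\to Y_i$ and a non-zero $y_i\in\ker H(u_i)$. Complete $u_i$ to an almost split sequence
$$0\longrightarrow U_{i+1}\xrightarrow{\binom{u_{i+1}}{w_i}}Y_{i+1}\oplus U_i\xrightarrow{(v_i,\,u_i)}Y_i\longrightarrow0,$$
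and set $y_{i+1}=H(v_i)(y_i)$. Since $H$ is exact on this sequence, $y_{i+1}$ is non-zero and is killed by $H(u_{i+1})$. The functors $H_i=\langle y_i\rangle$ satisfy
$$H_{i+1}=\rad H_i\qquad\text{and}\qquad H_i/H_{i+1}\cong S_{Y_i}.$$
So $H_0$ has infinite support, and $H/H_0$ has finite length.

For the second, apply the same construction to the covariant functor $DH$, starting from an irreducible morphism $X(b,m+1)\to X(b+1,m)$. With $Z_i=X(b,m+1+i)$, we obtain irreducible morphisms $z_i:Z_i\to Z_{i+1}$ and non-zero elements $\xi_i\in DH(Z_i)$ such that $\xi_{i+1}=\xi_i\circ H(z_i)$ generates the radical of $\langle\xi_i\rangle$. The annihilators $K_i\subseteq H$ of the functors $\langle\xi_i\rangle$ form an increasing chain with $K_{i+1}/K_i\cong S_{Z_i}$. Now $K_0$ is the kernel of the morphism
$$H\to D\sHom(Z_0,-)\cong\Ext^1(-,\tau Z_0)$$
defined by $\xi_0$, so it is finitely presented. Since $H/K_0$ has infinite support, $K_0$ has finite length.

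We claim that $\rad^\infty H_0\subseteq\bigcup_iK_i$. Let $y$ be an element of $\rad^\infty H_0=\bigcap_iH_i$. Then $H/\langle y\rangle$ has infinite support, so $\langle y\rangle$ has finite length, say $l$. Every composite of $l$ radical morphisms acts as zero on $\langle y\rangle$. Hence $\xi_l$ vanishes on $\langle y\rangle(Z_l)$, which means that $\langle y\rangle\subseteq K_l$. This proves the claim.

The $Y_i$ are pairwise non-isomorphic, and so are the $Z_i$. For every $V\in\ind\C$, the claim therefore yields
$$|H|(V)\leq|H/H_0|(V)+|K_0|(V)+2\,\delta(V),$$
where $\delta(V)$ is the $R$-length of the division ring $\End V/\rad\End V$. The first two terms are bounded. By \eqref{mesh}, for $j\geq1$ the bimodule of irreducible morphisms from $X(c,j)$ to $X(c,j+1)$ is one-dimensional on both sides. As $\delta$ is also $\tau$-invariant, it is constant on $\bigcup_{j\geq1}O_j$. So $|H|$ is bounded on the arm, a contradiction.
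\end{proof}

We now have all the ingredients of the main theorem.

\begin{thm}\label{main}
Let $\La$ be an order over a complete Cohen--Macaulay local ring. If $\KG\La\leq1$, then $\La$ is an isolated singularity of finite type and $\KG\La=0$. In particular, no order has Krull--Gabriel dimension one.
\end{thm}
\begin{proof}
By (\ref{isolated}), $\La$ is an isolated singularity. If it is of finite type, then all functors in $\A$ have finite support, and $\KG\La=0$. Assume that it is of infinite type.

By (\ref{filt}) and the hypothesis, $h$ has a finite filtration in which the factors of infinite length, say $G_1,\dots,G_r$, are almost simple and vanish on projectives and injectives. For functions on $\ind\C$, write $f\approx g$ if $f$ and $g$ agree at almost all modules. Then
$$e\approx|G_1|+\dots+|G_r| .$$

Let $H$ be any almost simple functor. By (\ref{basic})(a) and the Schreier refinement theorem, $H$ and some $G_i$ have a common subquotient $H'$ of infinite length. Since both are almost simple, $|H|\approx|H'|\approx|G_i|$. This applies in particular to the almost simple functors $G_j\circ\tau$. Hence $f\mapsto f\circ\tau$ maps the finite set of $\approx$-classes of the $|G_i|$ to itself. This map is injective, because $\tau$ is a bijection between two cofinite subsets of $\ind\C$. Thus there is $p\geq1$ with
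$$|G_i|\circ\tau^p\approx|G_i|\qquad\text{for all } i .$$

It follows that each $|G_i|$ is bounded on each $\tau$-orbit, and that $\La$ has periodic multiplicities. By (\ref{arm}), $e$ is unbounded on some arm. But all the $|G_i|$ are bounded on that arm by (\ref{key}), a contradiction.
\end{proof}

\begin{remark}
Let $d=0$. Then $\C=\fp\La$, and $\A$ is a Serre subcategory of $\fp(\fp\La)$. So we recover the theorem of Herzog and Krause, with a proof which uses no generic modules.
\end{remark}

\section{The second Brauer--Thrall property}\label{S4}

In this section, $\La$ is an isolated singularity and $k$ is algebraically closed. We say that $\La$ is \textbf{strongly unbounded} if, for infinitely many integers $m$, there are at least $|k|$ modules of multiplicity $m$ in $\ind\C$.

A \textbf{generic character} is a non-zero function $\chi:\F\to\mathbb Z_{\geq0}$ which is additive on short exact sequences and vanishes on simple functors. This is a version of the characters of \cite{CB92}. Given $\chi$, we denote by $\Q$ the quotient of $\fp\C$ by the Serre subcategory $\{F\in\F\mid\chi(F)=0\}$. Every object of $\F$ has finite length in $\Q$.

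\begin{lemma}\label{transc}
Let $\chi$ be a generic character. There is $H\in\A$, with $\m H=0$, which is simple in $\Q$ and has an endomorphism in $\Q$ that is transcendental over $k$.
\end{lemma}
\begin{proof}
Choose $H\in\F$ with $\chi(H)$ positive and minimal. By (\ref{filt}) and the finite filtration by the functors $\m^iH$, we may assume that $H\in\A$ and $\m H=0$. Then $H$ is simple in $\Q$, and $\End_\Q H$ is a division algebra over $k$. It suffices to show that $\End_\Q H\neq k$.

Assume the contrary. The object $H$ remains simple in the Grothendieck category of ind-objects of $\Q$. Let $E$ be its injective envelope there, and consider the exact covariant functor $\Psi=D\Hom(-,E)$ on $\fp\C$. On a simple object of $\Q$, its value is $k$ or $0$. So $\Psi(h)$ has finite length, and it is non-zero by (\ref{basic})(a). Also $\Psi(S)=0$ for every simple functor $S$.

The pairs $(V,y)$ with $V\in\C$ and $y\in\Psi(h_V)$ form a cofiltered category, since $\C$ has weak kernels and $\Psi$ is exact. For the corresponding system in $\C$, we have $F^\infty\cong\Psi(F)$ when $F$ is representable, and hence for all $F\in\fp\C$. This contradicts (\ref{limit}).
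\end{proof}

Let $F,G\in\A$ be annihilated by $\m$, and let $\iota,a:F\to G$ be morphisms. Each $V\in\C$ then gives a finite-dimensional Kronecker module
$$K(V)=\big(\iota_V,a_V:F(V)\rightrightarrows G(V)\big)$$
over $k$. We call $K$ a \textbf{pencil}. It is \textbf{unbounded} if the $K(V)$ have indecomposable preprojective or preinjective summands of arbitrarily large dimension. We use the classification of Kronecker modules and their morphisms \cite[(VIII.7)]{ARS97}. For $\lambda\in k$, we write $J_n(\lambda)$ for the regular module in which $\iota$ is the identity of $k^n$ and $a$ is a Jordan block with eigenvalue $\lambda$.

\begin{lemma}\label{pencil}
If there is a generic character, then there is an unbounded pencil.
\end{lemma}
\begin{proof}
Take $H$ and a transcendental $\alpha\in\End_\Q H$ as in (\ref{transc}). Represent $\alpha$ by a morphism $a:F\to G$, where $F$ is a subfunctor and $G$ a quotient of $H$, both identified with $H$ in $\Q$. Let $\iota:F\to G$ be the canonical morphism. For $\lambda\in k$, let $N_\lambda$ and $I_\lambda$ be the kernel and the image of $a-\lambda\iota$. In $\Q$, we have $N_\lambda=0$ and $I_\lambda=G$.

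Assume that all non-regular indecomposable summands of the $K(V)$ have dimension at most $m$. Choose $2m$ distinct scalars $\lambda_1,\dots,\lambda_m,\mu_1,\dots,\mu_m$, and define functors in $\A$ by
\begin{align*}
F^-&=\Big(\sum_iN_{\lambda_i}\Big)\cap\Big(\sum_iN_{\mu_i}\Big),& G^-&=\iota(F^-),\\
G^+&=\Big(\bigcap_iI_{\lambda_i}\Big)+\Big(\bigcap_iI_{\mu_i}\Big),& F^+&=\iota^{-1}(G^+).
\end{align*}
We evaluate these formulas on the indecomposable summands of $K(V)$. On a preinjective summand, $\iota$ and all $a-\lambda\iota$ are surjective, and the kernels at $m$ distinct scalars span the source, by Vandermonde's determinant. The dual statements hold on a preprojective summand. On a regular summand, $a-\lambda\iota$ is invertible for all the $\lambda_i$ or for all the $\mu_i$. Hence $(F^-,G^-)$ gives the preinjective part of $K(V)$, and $(F^+,G^+)$ gives the sum of its preinjective and regular parts.

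So the pencil $K'=(F^+/F^-\rightrightarrows G^+/G^-)$ takes only regular values, and it is isomorphic to $K$ in $\Q$. Let $F'=F^+/F^-$ be generated by an element of $F'(Z)$, and choose $\lambda\in k$ which is not an eigenvalue of $K'(Z)$. The space $F'(V)$ is spanned by the images of $F'(Z)$ under morphisms $K'(Z)\to K'(V)$. So $\lambda$ is not an eigenvalue of any $K'(V)$, and $(a-\lambda\iota)^{-1}\iota$ is an endomorphism of the functor $F'$. It is algebraic over $k$, since $\End F'$ embeds in the finite-dimensional space $F'(Z)$. But it induces the transcendental element $(\alpha-\lambda)^{-1}$ of $\End_\Q H$, a contradiction.
\end{proof}

\begin{lemma}\label{family}
If there is an unbounded pencil, then $\La$ is strongly unbounded.
\end{lemma}
\begin{proof}
Let $K=(F\rightrightarrows G)$ be unbounded. Choose an epimorphism $h_{X'}\to F$ with $X'\in\C$, and a surjection $g:Y\to X$ in $\C$ presenting $G$. A morphism $\varphi:F^n\to G^n$ lifts to some $f:X'^n\to X^n$. The kernel $Z$ of the surjection
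$$(f,g^n):X'^n\oplus Y^n\to X^n$$
lies in $\C$ and satisfies $e(Z)\leq n\,e(X'\oplus Y)$. Moreover, $\ker\varphi$ is a quotient of $h_Z$, and $\operatorname{coker}\varphi$ embeds in $\Ext^1(-,Z)$.

Fix $n\geq1$ and $\lambda\in k$. Suppose first that the preinjective summands are unbounded. The functor $\Hom(J_n(\lambda),K(-))$ is the kernel of a morphism $F^n\to G^n$. For the corresponding module $Z$, every morphism $J_n(\lambda)\to K(V)$ therefore factors through $K(Z)$. Choose an indecomposable preinjective summand $I$ of some $K(V)$ which is large enough to contain $J_n(\lambda)$ and to satisfy $\dim I>\dim K(Z)$. The inclusion $J_n(\lambda)\to I$ factors through $K(Z)$. The preinjective summands of $K(Z)$ have no non-zero morphism to $I$, while $J_n(\lambda)$ has none to the preprojective summands or to those in other tubes. So $J_n(\lambda)$ embeds in the sum of the summands of $K(Z)$ of the form $J_{n'}(\lambda)$. One of these must have $n'\geq n$.

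Suppose next that the preprojective summands are unbounded. The covariant functor $\Hom(K(-),J_n(\lambda))$ is dual to the cokernel of a morphism $F^n\to G^n$. By (ii), it is a quotient of $\sHom(\tau^{-1}Z,-)$ for the corresponding $Z$. Thus every morphism $K(V)\to J_n(\lambda)$ factors through $K(\tau^{-1}Z)$. Apply this to a surjection from a large preprojective summand onto $J_n(\lambda)$. The dual argument gives a summand $J_{n'}(\lambda)$ of $K(\tau^{-1}Z)$ with $n'\geq n$.

In both cases, we obtain an indecomposable summand $W_{n,\lambda}$ of $Z$ or of $\tau^{-1}Z$ such that $K(W_{n,\lambda})$ has a summand $J_{n'}(\lambda)$ with $n'\geq n$. By (\ref{basic})(b), there is a constant $C>0$, independent of $n$ and $\lambda$, with
$$n/C\leq e(W_{n,\lambda})\leq Cn .$$
A Kronecker module has regular summands in only finitely many tubes. So, for fixed $n$, the modules $W_{n,\lambda}$ fall into $|k|$ isomorphism classes, and $|k|$ of these have a common multiplicity, which is at least $n/C$.
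\end{proof}

For artin algebras, results of the following kind are due to Smal{\o} \cite{S80} and Crawley-Boevey \cite{CB92}. See also \cite{Sch25} for constructible subcategories of module categories.

\begin{thm}\label{equiv}
Let $\La$ be an isolated singularity and let $k$ be algebraically closed. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] Infinitely many modules in $\ind\C$ have the same multiplicity.
\item[\rm(b)] There is a generic character.
\item[\rm(c)] $\La$ is strongly unbounded.
\end{enumerate}
\end{thm}
\begin{proof}
(a) implies (b). Let $V_1,V_2,\dots$ be distinct modules in $\ind\C$ of the same multiplicity. For $F\in\F$, the integers $|F|(V_i)$ are bounded, by (\ref{basic})(b). Their limit along a fixed non-principal ultrafilter defines a generic character.

(b) implies (c). Combine (\ref{pencil}) and (\ref{family}).

(c) implies (a). This holds because $k$ is infinite.
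\end{proof}

\begin{thm}\label{BT}
Let $\La$ be an isolated singularity and let $k$ be algebraically closed. Assume that one of the following holds:
\begin{enumerate}
\item[\rm(a)] $\KG\La$ is defined.
\item[\rm(b)] $\La$ has periodic multiplicities.
\item[\rm(c)] $d=2$.
\end{enumerate}
Then $\La$ is of finite type or strongly unbounded. In particular, if $k$ is uncountable and $\ind\C$ is countable, then $\La$ is of finite type.
\end{thm}
\begin{proof}
We assume that $\La$ is of infinite type, and we verify one of the conditions of (\ref{equiv}).

(a). Filter $h$ by simple functors and by functors $G_1,\dots,G_r\in\A$. Some $G_i$ has infinite length, so the least ordinal $\gamma$ such that $\A_\gamma$ contains all the $G_i$ has the form $\beta+1$ with $\beta\geq0$. By (\ref{basic})(a), we have $\A=\A_{\beta+1}$. Given $F\in\F$, filter it by simple functors and functors in $\A$, and let $\chi(F)$ be the sum of the lengths of the latter in $\A/\A_\beta$. By the Schreier refinement theorem, this does not depend on the filtration. It is a generic character.

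(b). Take an arm as in (\ref{arm}). If $O_1$ is infinite, then (\ref{equiv})(a) holds, since $e$ is bounded on $O_1$. Otherwise, some $\tau^q$ with $q\geq1$ fixes the modules of $O_1$, and hence all modules of the arm, by \eqref{mesh}. For $F\in\F$, put
$$\sigma_F(n)=\sum_{a=1}^q|F|(X(a,n)).$$
By (\ref{basic})(c), we have $2\sigma_F(n)=\sigma_F(n-1)+\sigma_F(n+1)$ for large $n$. So $\sigma_F$ is eventually an arithmetic progression, whose difference $\chi(F)$ is a non-negative integer. The function $\chi$ is additive and vanishes on simple functors. Finally, $\chi(h)>0$ because $e$ is unbounded on the arm.

(c). Let $V\in\ind\C$ be non-projective. For $d=2$, the formula $\tau V=\Hom_R(\Omega^d\operatorname{Tr}V,\omega)$ of \cite{A78,AR87} reads
$$\tau V\cong\Hom_R(\Hom_\La(V,\La),\omega).$$
At a minimal prime $\p$ of $R$, the algebra $\La_\p$ is semisimple and $\omega_\p$ is the injective envelope of the residue field. Hence $V_\p$ and $(\tau V)_\p$ have the same length over $R_\p$. The associativity formula for multiplicities \cite[Theorem 14.7]{M86} gives $e(\tau V)=e(V)$, and so (b) applies.
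\end{proof}

For isolated hypersurface singularities, the second Brauer--Thrall property goes back to Dieterich \cite{D87}. We do not settle it for arbitrary orders. By (\ref{equiv}), it is equivalent to a positive answer to the following question.

\begin{prob}
Does every isolated singularity of infinite type with algebraically closed residue field have a generic character?
\end{prob}

\end{document}
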